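# Exceptional scattered and fat polynomials: classification, Galois groups and weight distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the geometric Galois group of $f(X)-sX^{q^t}$ for every $q$-polynomial $f$ and every index $t$. It is always a general linear, special linear or symplectic group, and it can be read off from the coefficients. We deduce that the only exceptional scattered polynomials are the pseudoregulus monomials and the Lunardon–Polverino binomials, with no restriction on degree, index or characteristic. This classifies the exceptional $r$-fat polynomials for all $r\ge0$. We also obtain an asymptotic formula for the whole weight distribution, and a lower bound for $r$ that is optimal up to an absolute constant.

## 1. Introduction

Let $f=\sum_j f_jX^{q^j}\in\mathbb F_{q^n}[X]$ and $t\ge 0$. The *weight* of $s_0\in\mathbb F_{q^n}$ is
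$$\dim_{\mathbb F_q}\{x\in\mathbb F_{q^n}: f(x)=s_0x^{q^t}\}.$$
Let $N_i$ be the number of elements of weight $i$, and put $r=\sum_{i\ge2}N_i$. Then $f$ is called *$r$-fat* of index $t$, and *scattered* if $r=0$. It is *exceptional $r$-fat* if it is $r$-fat of index $t$ over infinitely many extensions of $\mathbb F_{q^n}$.

We exclude the trivial case where $f$ is a scalar multiple of $X^{q^t}$. Deleting the term $f_tX^{q^t}$, and removing a common power of Frobenius from $f$ and $X^{q^t}$, changes no $N_i$ over any extension. So, as usual, we assume throughout that $(f,t)$ is *normalized*: $f\neq0$, $f_t=0$, and $f_0\ne0$ if $t>0$. Put
$$d=\max(\deg_qf,\,t),\qquad S=\{j-t:f_j\neq0\},\qquad e=\gcd S,$$
$$Q=q^e,\qquad m=d/e,\qquad \mu=\min(|\min S|,|\max S|)\ge1.$$
Note that $m=1$ exactly when $f$ is a monomial.

Call $(f,t)$ *classical over $\mathbb F_{q^n}$* if $\gcd(e,n)=1$ and one of the following holds:

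- $f$ is a monomial (pseudoregulus type);
- $t>0$ and $f=f_0X+f_{2t}X^{q^{2t}}$ with $\mathrm N_{q^n/q}(f_{2t}/f_0)\notin\{0,1\}$ (Lunardon–Polverino type [LP, Sh]).

### 1.1 Previous results

**The case $r>0$.** Bartoli, Micheli, Zini and Zullo [BMZZ] proved that there are no exceptional $r$-fat polynomials with $r>0$. For $t\ge1$ they showed that each $N_i$ is either zero or satisfies
$$N_i>\frac{q^n+1}{q^{d^2}}-\frac{2(d-1)q^{d^2}}{q^d-1}\,q^{n/2}-1. \tag{1}$$
This is nontrivial only when $n$ is at least about $4d^2$, and it does not say which $N_i$ vanish. For $t=0$ and some special shapes of $f$, they also gave a lower bound for $r$ of order $q^{n-2w}$, where $w$ is the maximum weight.

**The case $r=0$.** Exceptional scattered polynomials were classified for $t\le2$ by Bartoli–Zhou [BZ] and Bartoli–Montanucci [BM]. Ferraguti and Micheli [FM] introduced the Galois-theoretic approach and treated prime $d$. The strongest result I know is the classification for odd $d$ by Bartoli, Giulietti and Zini [BGZ] (see also [GZ]), which uses Hering's classification of transitive linear groups. For even $d$, [BGZ] leaves open groups of type $\mathrm{SL}_2(q^{d/2})$, groups of type $G_2$, and several sporadic cases.

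**Galois groups.** Gow–McGuire [GM] and Müller [Mü] determined the Galois group over $\mathbb F_q(s)$ when $t=0$, $d$ is an odd prime and $f\in\mathbb F_q[X]$. Particular families with linear or symplectic Galois group go back to Abhyankar [A] and Elkies [E].

### 1.2 New results

**Theorem 1.** *Let $(f,t)$ be normalized, with $f\in\mathbb F_{q^n}[X]$.*

*(a) $f$ is exceptional $r$-fat of index $t$ if and only if $r=0$ and $(f,t)$ is classical.*

*(b) Suppose that $n\ge4d-2\mu+2$ if $q\geq3$, and that $n\ge 4d-2\mu+4$ if $q=2$. Then $f$ is scattered of index $t$ if and only if $(f,t)$ is classical.*

*(c) If $n\ge6d+6$, $\gcd(e,n)=1$ and $(f,t)$ is not classical, then $r>q^{n-4}/7$.*

The bound in (c) does not depend on $d$, and it is optimal up to the constant. If $\gcd(e,n)>1$, then every nonzero weight is at least $2$.

Let $K=\overline{\mathbb F}_q$, and let $G$ be the Galois group of $f(X)-sX^{q^t}$ over $K(s)$. Call $(f,t)$ *two-sided* if $0<t<\deg_qf$, and *one-sided* otherwise. Put $c_i=f_{t+ei}$ for $i\in\mathbb Z$, with $f_j=0$ for $j<0$, and define
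$$\Lambda=\{\lambda\in K:\ \lambda c_i=(\lambda c_{-i})^{Q^i}\text{ for all }i\in\mathbb Z\}.$$
Since $\gcd\{i:c_i\ne0\}=1$, this is an $\mathbb F_Q$-space of dimension at most one.

**Theorem 2.** *In its natural action on the $\mathbb F_Q$-space of roots,*
$$G=\begin{cases}\mathrm{GL}_m(Q)&\text{if $(f,t)$ is one-sided},\\ \mathrm{SL}_m(Q)&\text{if $(f,t)$ is two-sided and }\Lambda=0,\\ \mathrm{Sp}_m(Q)&\text{if $(f,t)$ is two-sided and }\Lambda\ne0.\end{cases}$$

Put $e_0=\gcd(e,n)$ and $q_0=q^{e_0}$. For $1\le k\le m$ define $\nu_k$ as follows.

- **One-sided:** $\nu_k=1$.
- **Two-sided, $\Lambda=0$:** $\nu_k=1$ for $k<m$. Also $\nu_m=q_0-1$ if $\mathrm N_{q^n/q_0}((-1)^mf_0/f_d)=1$, and $\nu_m=0$ otherwise.
- **Two-sided, $\Lambda\ne0$, $\Lambda\cap\mathbb F_{q^n}=0$:** $\nu_k=1$ if $2k\le m$, and $\nu_k=0$ otherwise.
- **Two-sided, $\Lambda\cap\mathbb F_{q^n}\neq0$:** $\nu_k$ is the number of alternating $k\times k$ matrices over $\mathbb F_{q_0}$ of rank at least $2k-m$.

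**Theorem 3.** *Every nonzero weight has the form $je_0$ with $1\le j\le m$, and*
$$|N_{je_0}-\delta_jq^n|\le5\,q^{(n+d^2+d)/2},$$
*where*
$$\delta_j=\sum_{k=j}^m(-1)^{k-j}q_0^{\binom{k-j}2}\binom kj_{q_0}\frac{\nu_k}{|\mathrm{GL}_k(q_0)|}.$$

Thus (1) is replaced by an asymptotic formula valid for every $f$ and $t$.

### 1.3 Method and quoted results

The sizes of the inertia orbits were already used in [FM, BGZ]. We use the more precise fact that the wild inertia group fixes a subspace $W$ pointwise and is transitive on every other coset of $W$. Comparing the conjugates of $W$ through a given vector then controls the stabilizer of that vector. This step is in the spirit of an argument of Perin presented in [CK, §5].

We do not use Hering's classification. We use the following results on a subgroup $H\le\mathrm{GL}_m(Q)$. Here a point is a one-dimensional subspace, and an antiflag is a non-incident point–hyperplane pair.

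**(CK1)** [CK, Theorem I]. If $m\ge3$ and $H$ is $2$-transitive on points, then $H\ge\mathrm{SL}_m(Q)$, or $H$ is $A_7$ inside $\mathrm{SL}_4(2)$.

**(CK2)** [CK, Theorem II]. Suppose $H$ is transitive on antiflags, and primitive but not $2$-transitive on points. Then $H$ preserves a symplectic polarity, and one of the following holds: $H\trianglerighteq\mathrm{Sp}_m(Q)$; $H$ is $A_6$ inside $\mathrm{Sp}_4(2)$; or $Q$ is even and $H\trianglerighteq G_2(Q)$ acts on the generalized hexagon naturally embedded in $\mathrm{PG}(5,Q)$.

**(K)** [K]. If $H$ contains a Singer cycle, then $H\trianglerighteq\mathrm{GL}_{m/k}(Q^k)$, naturally embedded, for some $k\mid m$.

We also use the Hasse–Weil bound and standard ramification theory [Se, Chapters IV and VI].

## 2. The root space

Let $p$ be the characteristic, and write $U^\#=U\setminus\{0\}$ for a vector space $U$. Let $\Omega$ be an algebraic closure of $K(s)$, and let $\tau$ be the automorphism $x\mapsto x^Q$ of $\Omega$. Put
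$$a=t/e,\qquad b=m-a,\qquad \phi=\sum_{i=-a}^bc_i\tau^i,$$
so that $f(X)=\phi(X^{Q^a})$. We have $c_0=0$. Also $c_{-a}\ne0$ if $a>0$, and $c_b\neq0$ if $b>0$. The pair is two-sided exactly when $a,b\ge1$.

Let $V\subset\Omega$ be the set of roots of $F(X)=f(X)-sX^{Q^a}$, and let $M=K(s,V)$. Then $V$ is an $m$-dimensional $\mathbb F_Q$-space and $G=\mathrm{Gal}(M/K(s))\le \mathrm{GL}(V)$. In Sections 2–4, linear algebra is over $\mathbb F_Q$.

Every $z\in V^\#$ satisfies $s=R(z)$, where $R(X)=f(X)/X^{Q^a}$ has degree $Q^m-1$. Hence $K(s,z)=K(z)$, and $G$ is transitive on $V^\#$.

Let $Y=\mathbb A^1$ in the two-sided case and $Y=\mathbb A^1\setminus\{0\}$ in the one-sided case. The coefficients of $X$ and $X^{Q^m}$ in $F$ are units on $Y$. So $M/K(s)$ is unramified over $Y$, and the nonzero roots are units at all places over $Y$.

### 2.1 Duality

The adjoint of $\phi$ is $\phi^*(y)=\sum_i(c_iy)^{Q^{-i}}$. The *dual pair* $(\phi^*(X^{Q^b}),\,eb)$ is normalized. It has $S$ replaced by $-S$, and $a,b$ interchanged. Let $V^\vee$ be its root space. Note that
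$$\Lambda=\{\lambda\in K:\phi^*\lambda=\lambda\phi\}.$$

We use the pairing of Elkies [E] and Poonen [P]. Since $(1-\tau^{-i})/(\tau-1)\in\mathbb Z[\tau^{\pm1}]$, we can define an $\mathbb F_Q$-bilinear map on $\Omega\times\Omega$ by
$$B(x,y)=\sum_i\frac{1-\tau^{-i}}{\tau-1}\bigl(c_i\,y\,x^{Q^i}\bigr).$$

**Lemma 4.** *The map $(z,w)\mapsto B(z^{Q^a},w^{Q^b})$ is a Galois-invariant perfect pairing $V\times V^\vee\to\mathbb F_Q$. Thus the dual pair has the same splitting field $M$, and $V^\vee$ is the dual $G$-module of $V$.*

*Proof.* We have $(\tau-1)B(x,y)=y\phi(x)-x\phi^*(y)$. This vanishes when $\phi(x)=sx$ and $\phi^*(y)=sy$. So the pairing takes values in $\mathbb F_Q$, and is therefore Galois-invariant.

For fixed $y\neq0$, the function $B(x,y)$ is a linear combination of the $x^{Q^j}$ with $-a\le j\le b-1$. If $b>0$, the coefficient of $x^{Q^{b-1}}$ is $(c_by)^{1/Q}\neq0$. If $a>0$, the coefficient of $x^{Q^{-a}}$ is $-c_{-a}y\neq0$. So this function has at most $Q^{m-1}$ zeros, and the pairing is perfect. ∎

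### 2.2 Wild inertia

For the rest of Section 2 we are in one of two cases.

- **Case I:** $a,b\ge1$. Let $v$ be a valuation of $M$ over $s=\infty$, with $v(s)=-1$.
- **Case II:** $a=0$ and $m\ge2$. Let $v$ be a valuation of $M$ over $s=0$, with $v(s)=1$. Put $\ell=\min\{i:c_i\ne0\}$, so that $1\le\ell<m$.

Let $I\le G$ be the inertia group of $v$, and let $P$ be its normal Sylow $p$-subgroup. Put
$$W=\{z\in V:v(z)>0\}.$$
For $z\in V\setminus W$, put $\pi_z=1/z$ in Case I. In Case II put $\pi_z=z-\bar z$, where $\bar z\in K$ is the residue of $z$.

**Lemma 5.**

*(i) In Case I, $\dim W=a$, and the $I$-orbits on $V^\#$ are $W^\#$ and $V\setminus W$. In Case II, $\dim W=\ell$, and they are $W^\#$ and the cosets of $W$ other than $W$.*

*(ii) We have $v(w)=1/(|W|-1)$ for $w\in W^\#$. For $z\notin W$, the element $\pi_z$ is a uniformizer of $K(z)$ at $v$. Its valuation is $1/(Q^m-Q^a)$ in Case I and $1/Q^\ell$ in Case II.*

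*(iii) $P$ fixes $W$ pointwise, and its orbits on $V\setminus W$ are the cosets of $W$.*

*Proof.* Two nonzero roots lie in the same $I$-orbit exactly when they take the same value in $\mathbb P^1(K)$ at $v$. The size of the orbit is the ramification index of $R$ at that value.

In Case I, the poles of $R$ are $0$ and $\infty$, of orders $Q^a-1$ and $Q^m-Q^a$. In Case II, $R$ has a zero of order $Q^\ell-1$ at $0$, and $Q^{m-\ell}-1$ other zeros, each of order $Q^\ell$. This proves (i) and (ii).

Within an $I$-orbit, the $P$-orbits have equal size and their number is prime to $p$. Their size is therefore the $p$-part of the size of the $I$-orbit. So $P$ is trivial on $W$ and has orbits of size $|W|$ on $V\setminus W$.

Finally, $P$ is trivial on $V/W$. In Case I this holds because $(V/W)^\#$ is an $I$-orbit of size prime to $p$. In Case II, $I$ itself is trivial on $V/W$. This proves (iii). ∎

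**Lemma 6.** *Let $Z\subseteq W$ be a nonzero subspace such that $Z^\#$ is a block for the action of $G$ on $V^\#$. Then $\dim Z=1$.*

*Proof.* Fix $z\in Z^\#$. Put $k=\dim Z$, $N=Q^k-1$ and $\Pi=\prod_{u\in Z^\#}u$. The stabilizer $G_z$ preserves $Z$, so $\Pi\in K(z)$. By Lemma 5(ii), $\Pi/z^N$ is a unit at the place $z=0$.

In Case I, $\Pi/z^N$ is also a unit at every place other than $z=0,\infty$, so it is constant. In Case II, the roots are integral over $K[s]$, and all nonzero roots have the same valuation at any place over $s=\infty$. So $\Pi/z^N$ has no poles, and is again constant.

The stabilizer of $Z$ fixes $\Pi$ and is transitive on $Z^\#$. Hence $u^N=z^N$ for all $u\in Z^\#$, which gives $Z=\mathbb F_{Q^k}z$. Therefore $R(\zeta X)=R(X)$ for all $\zeta\in\mathbb F_{Q^k}^*$. Since
$$R(X)=\sum_i c_iX^{Q^{a+i}-Q^a},$$
the integer $k$ divides every $i$ with $c_i\neq0$. So $k=1$. ∎

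Let $\mathcal W=\{gW:g\in G\}$. For $z\in V^\#$ put
$$\mathcal W_z=\{W'\in\mathcal W:z\in W'\},\qquad U_z=\bigcup_{W'\in\mathcal W_z}W'.$$

**Lemma 7.**

*(i) The intersection of the members of $\mathcal W_z$ is $\mathbb F_Qz$.*

*(ii) $U_z$ is a subspace, and any two vectors of $U_z\setminus\mathbb F_Qz$ lie in the same $G_z$-orbit.*

*(iii) Every $G_z$-orbit on $V\setminus U_z$ is a union of cosets of $U_z$.*

*Proof.* (i) Let $Z$ be the intersection. A nonzero vector $u$ lies in $Z$ exactly when $\mathcal W_z\subseteq\mathcal W_u$. These sets have equal size by transitivity, so the condition is $\mathcal W_z=\mathcal W_u$. Thus $Z^\#$ is a block. Now apply Lemma 6 to a conjugate of $Z$ contained in $W$.

(ii) Write $u\sim u'$ for vectors in the same $G_z$-orbit. If $W'=gW\in\mathcal W_z$, then $gPg^{-1}\le G_z$, and Lemma 5(iii) gives
$$u\sim u+w\qquad\text{for all }u\notin W',\ w\in W'. \tag{2}$$
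Consequently, for $W_1,W_2\in\mathcal W_z$,
$$u_1\sim u_1+u_2\sim u_2\qquad\text{whenever }u_1\in W_1\setminus W_2,\ u_2\in W_2\setminus W_1. \tag{3}$$

Let $u_1,u_2\in U_z$. If no member of $\mathcal W_z$ contains both, then (3) applies. It gives $u_1\sim u_2$, and also $u_1+u_2\in U_z$, because $U_z$ is $G_z$-invariant.

Otherwise both vectors lie in some $W_0\in\mathcal W_z$, and again $u_1+u_2\in U_z$. Suppose that neither lies in $\mathbb F_Qz$. By (i), there are $W_i\in\mathcal W_z$ with $u_i\notin W_i$, for $i=1,2$. A vector space is not the union of two proper subspaces, so there is $u\in W_0\setminus(W_1\cup W_2)$. Since $W_i\neq W_0$ and the dimensions agree, there is $w_i\in W_i\setminus W_0$. Now (3) gives $u_i\sim w_i\sim u$ for $i=1,2$, so $u_1\sim u_2$.

(iii) This is immediate from (2). ∎

## 3. Proof of Theorem 2

### 3.1 The one-sided case

By Lemma 4 we may assume $a=0$. If $m=1$, transitivity gives $G=\mathrm{GL}_1(Q)$. So assume we are in Case II.

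The function $R$ is a polynomial of degree $Q^m-1$, which is prime to $p$. An inertia group over $s=\infty$ is therefore tame, hence cyclic, and it is transitive on $V^\#$. So $G$ contains a Singer cycle.

By (K), $G$ contains $\mathrm{GL}_{m/k}(Q^k)$ as a normal subgroup for some $k$. Hence $G$ acts semilinearly over the corresponding field $E\subseteq\mathrm{End}(V)$ of order $Q^k$. Take $z\in W^\#$ and put $Z=Ez$, so that $Z^\#$ is a block. If $Z\subseteq W$, then $k=1$ by Lemma 6, and we are done.

Otherwise choose $y\in Z\setminus W$. The group $P$ fixes $z$, so it preserves $Z$. Hence $y+W\subseteq Z$, and so $W\subseteq Z$. If $Z\ne V$, then $P$ acts trivially on the nonzero $E$-space $V/Z$, and is therefore $E$-linear. It then fixes $y\in Ez$, contrary to Lemma 5(iii).

Thus $Z=V$. Identify $V$ with $E$ so that $z=1$. Then $P$ is a group of field automorphisms with fixed field $W$. A generator $g\neq1$ of $P$ satisfies $(g-1)^2=0$, so linear independence of automorphisms forces $g^2=1$. Hence $|P|=2$, $|W|=2$ and $|E|=4$. Now $6$ divides $|G|$, so $G=\mathrm{GL}_2(2)$.

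### 3.2 The two-sided case

By Lemma 5(i), $W$ is the only proper nonzero $I$-invariant subspace of $V$. The same holds for the corresponding subspace $W^\vee$ of $V^\vee$. So $W^\vee$ is the annihilator of $W$.

The affine line has no nontrivial connected unramified cover that is tame at infinity. Hence $G$ is generated by the conjugates of $P$, and in particular $G\le\mathrm{SL}(V)$.

If $m=2$, then $P$ contains all transvections with centre $W$, so $G=\mathrm{SL}_2(Q)=\mathrm{Sp}_2(Q)$. In Steps 1 and 2 we assume $m\ge3$ and, by duality, $a\ge b$.

**Step 1: $G$ is $\mathrm{SL}_m(Q)$ or $\mathrm{Sp}_m(Q)$, or else $(m,Q)=(4,2)$ and $G$ is $A_7$ or $A_6<\mathrm{Sp}_4(2)$.**

Fix $z\in V^\#$. If $U_z=V$, then $G$ is $2$-transitive on points by Lemma 7(ii), and (CK1) applies.

Suppose $U_z\ne V$. Choose a nonzero $\xi\in V^\vee$ vanishing on $U_z$, and put
$$\mathcal W^\xi=\{W'\in\mathcal W:W'\subseteq\ker\xi\}.$$
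Then $\mathcal W_z\subseteq\mathcal W^\xi$. Since $G$ is transitive on the nonzero vectors of both $V$ and $V^\vee$, double counting gives
$$|\mathcal W_z|=|\mathcal W|\,\frac{Q^a-1}{Q^m-1},\qquad|\mathcal W^\xi|=|\mathcal W|\,\frac{Q^b-1}{Q^m-1}.$$
As $a\ge b$, we obtain $a=b$ and $\mathcal W_z=\mathcal W^\xi$. So the annihilator of $U_z$ is the intersection of the conjugates of $W^\vee$ that contain $\xi$. By Lemma 7(i) for the dual pair, this intersection is $\mathbb F_Q\xi$. Thus $U_z$ is a hyperplane.

By Lemma 7, the stabilizer of the point $\mathbb F_Qz$ has exactly three orbits on points: the point itself, the other points of $U_z$, and the points off $U_z$. Since $G$ is transitive on hyperplanes, it is transitive on antiflags.

The group $G$ is also primitive on points. Indeed, a nontrivial block through $\mathbb F_Qz$ is a union of these orbits. It cannot contain the points off $U_z$, which are more than half of all points. It cannot be the point set of $U_z$, because distinct hyperplanes meet.

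So (CK2) applies. The hexagon case is impossible, because there a point stabilizer has at least four orbits, one for each distance. If $G\trianglerighteq\mathrm{Sp}_m(Q)$, then $G$ consists of symplectic similitudes and is generated by $p$-elements, so $G=\mathrm{Sp}_m(Q)$.

**Step 2: $A_6$ and $A_7$ do not occur.**

Neither group contains a transvection. Indeed, $A_6$ has $45$ involutions, all conjugate, while $\mathrm{Sp}_4(2)$ has only $15$ transvections. The group $A_7$ has $105$ involutions, all conjugate, while $\mathrm{SL}_4(2)$ is generated by its $105$ transvections.

It therefore suffices to show that $P$ contains a transvection when $(m,Q)=(4,2)$. For $(a,b)=(3,1)$, every nontrivial element of $P$ is one.

Let $a=b=2$, and suppose that $P$ contains no transvection. Then $g-1:V/W\to W$ is invertible for every $g\in P\setminus\{1\}$. So for $z\in V\setminus W$ we have $P_z=1$, and $N=|I_z|$ is odd. Let $\operatorname{ord}$ be the multiple of $v$ with value group $\mathbb Z$ on $M$. Every element of $V\setminus W$ has order $-N$.

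Choose $y\in V$ with $y,y+z\notin W$, and put $u=y/z$. Then $u$ and $u+1$ are units at $v$. The equation $F(uz)+u^4F(z)=0$ reads
$$c_{-2}(u+u^4)z+c_{-1}u^2(u+1)^2z^2=c_1(u^8+u^4)z^8+c_2(u^{16}+u^4)z^{16}.$$
The right side is a fourth power in $M$. If $c_{-1}\ne0$, the left side has order $-2N$, which is not divisible by $4$. Hence $c_{-1}=0$.

The group $P$ contains no transvection of $V^\vee$ either, so the same argument for the dual pair gives $c_1=0$. This contradicts $\gcd\{i:c_i\ne0\}=1$.

**Step 3: $G$ is symplectic if and only if $\Lambda\ne0$.**

Let $0\ne\lambda\in\Lambda$. Then $a=b$, and multiplication by $\lambda$ maps $\ker(\phi-s)$ onto $\ker(\phi^*-s)$. By Lemma 4,
$$\beta_\lambda(z,w)=B(z^{Q^a},\lambda w^{Q^a}) \tag{4}$$
is a nondegenerate $G$-invariant bilinear form on $V$. For $m\ge3$ the group $\mathrm{SL}_m(Q)$ preserves no such form. So $G=\mathrm{Sp}_m(Q)$. Its invariant form is unique up to a scalar, so $\beta_\lambda$ is alternating.

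Conversely, suppose $G$ is symplectic. Then there is a $G$-isomorphism $\iota:V\to V^\vee$. It maps $W$ onto $W^\vee$, so $a=b$. Take $z\in W^\#$. The element $\iota(z)$ is fixed by $G_z$, so it lies in $K(z)$. It is a unit away from $z=0,\infty$, and $v(\iota(z))=v(z)$ by Lemma 5(ii). Hence $\iota(z)=cz$ with $c\in K^*$.

Put $x=z^{Q^a}$ and $\lambda=c^{Q^a}$. Then $\phi^*(\lambda x)=s\lambda x=\lambda\phi(x)$. Since $x$ is transcendental over $K$, it follows that $\lambda\in\Lambda$. This completes the proof of Theorem 2. ∎

## 4. A genus bound

Put $\kappa=2/(q^\mu-1)$, so that $\kappa\le2$.

**Proposition 8.** *Let $K(z)\subseteq L\subseteq M$ for some $z\in V^\#$. Let $D=[L:K(s)]$, let $g_L$ be the genus of $L$, and let $h$ be the number of places of $L$ not lying over $Y$. Then*
$$2g_L-1+h\le\kappa D.$$

*Proof.* If $m=1$, then $g_L=0$, $h=2$ and $\kappa D=2$. Let $m\ge2$. We prove the bound for every intermediate field of $M/K(s)$ with $D\ge Q^m-1$. Duality preserves $M$, $Y$ and $\kappa$, so we may assume Case I or Case II.

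We first find the last upper ramification break of $I$. Complete all fields at $v$, and let $T$ be the fixed field of $P$. By Lemma 5(iii), $W\subset T$. For $z\in V\setminus W$, the extension $T(z)/T$ is Galois, with automorphisms $\sigma_w:z\mapsto z+w$ for $w\in W$.

The field $T(z)$ is tame over $K((\pi_z))$. So $\pi_z$ has order prime to $p$ for the normalized valuation of $T(z)$, which is $|I:P|\,|W|\,v$. Write $\pi_z$ as a unit times a power of a uniformizer. Since the exponent is prime to $p$, the lower break of $\sigma_w\ne1$ equals the order of $\sigma_w(\pi_z)/\pi_z-1$.

This element is $-w/(z+w)$ in Case I and $w/\pi_z$ in Case II. By Lemma 5(ii), its order is $|I:P|\,\alpha$, where
$$\alpha=\begin{cases}1+\dfrac1{Q^a-1}+\dfrac1{Q^b-1}&\text{in Case I},\\[2mm] \dfrac1{Q^\ell-1}&\text{in Case II}.\end{cases}$$
This does not depend on $w$ or $z$. So each $T(z)/T$ has the single break $|I:P|\,\alpha$, in both lower and upper numbering.

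The fields $T(z)$ generate the completion of $M$, and upper numbering is compatible with quotients. Since $I^y=P^{|I:P|y}$ for $y>0$, we conclude that $I^y=1$ for $y>\alpha$.

Now return to the global fields. Let $\mathcal E$ be the set of the $D$ embeddings of $L$ in $M$ over $K(s)$. By the conductor–discriminant formula, the places of $L$ over $v|_{K(s)}$ contribute $D-|\mathcal E/I|+\mathrm{sw}$ to the degree of the different, where
$$\mathrm{sw}=\int_0^\infty\bigl(D-|\mathcal E/I^y|\bigr)\,dy\le\alpha(D-1).$$

In Case I there is no other ramification. Riemann–Hurwitz gives $2g_L-2+h=\mathrm{sw}-D$. As $q^\mu=Q^{\min(a,b)}$, we get
$$2g_L-1+h\le(\alpha-1)(D-1)\le\kappa D.$$

In Case II the only other branch point is $s=\infty$, which is tame. Riemann–Hurwitz gives $2g_L-2+h=\mathrm{sw}$. Here $q^\mu=Q^\ell$ and $\alpha D\ge1$, so $2g_L-1+h\le2\alpha D=\kappa D$. ∎

## 5. Counting points

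Write $\mathbb F=\mathbb F_{q^n}$. For $1\le k\le m$, let $X_k$ be the curve of tuples $(s_0,z_1,\dots,z_k)$ with
$$s_0\in Y,\qquad f(z_i)=s_0z_i^{q^t}\ \ (1\le i\le k),\qquad\det\bigl(z_i^{Q^{j-1}}\bigr)_{1\le i,j\le k}\ne0.$$
The last condition says that the $z_i$ are independent over $\mathbb F_Q$.

The curve $X_k$ is defined over $\mathbb F$, and it is a finite étale cover of $Y$ of degree less than $q^{dk}$. Its geometric components are therefore smooth and pairwise disjoint. They correspond to the $G$-orbits on independent $k$-tuples in $V$. Put $M_k=|X_k(\mathbb F)|$.

**Proposition 9.** *Exactly $\nu_k$ geometric components of $X_k$ are defined over $\mathbb F$. Moreover,*
$$|M_k-\nu_kq^n|<\kappa\,q^{dk+n/2},$$
*and $M_k=0$ if $\nu_k=0$.*

*Proof.* We use Theorem 2. In the one-sided case, and in the two-sided case with $\Lambda=0$ and $k<m$, there is a single component.

Suppose the pair is two-sided, $\Lambda=0$ and $k=m$. The $Q-1$ orbits of $\mathrm{SL}_m(Q)$ on bases are distinguished by the Moore determinant $\Delta=\det(z_i^{Q^{j-1}})$. Moore's identity gives
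$$\Delta^{Q-1}=(-1)^mf_0/f_d.$$
A component is defined over $\mathbb F$ exactly when its value of $\Delta$ lies in $\mathbb F$. Since $\gcd(Q-1,q^n-1)=q_0-1$, there are $\nu_m$ such values.

Suppose $0\neq\lambda\in\Lambda$. By Witt's theorem, the components correspond to the possible Gram matrices $A=(\beta_\lambda(z_i,z_j))$. These are the alternating matrices over $\mathbb F_Q$ of rank at least $2k-m$.

The coefficients of $B$ lie in $\mathbb F$, and $\lambda^{q^n}\in\Lambda=\mathbb F_Q\lambda$. So by (4), the polynomial $\beta_\lambda(z,w)/\lambda$ has coefficients in $\mathbb F$. The component with Gram matrix $A$ is thus defined over $\mathbb F$ exactly when $A/\lambda$ has entries in $\mathbb F$. If $\Lambda\cap\mathbb F=0$, this means $A=0$. Otherwise we take $\lambda\in\mathbb F$, and it means that $A$ has entries in $\mathbb F\cap\mathbb F_Q=\mathbb F_{q_0}$. This proves the first assertion.

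The components are disjoint, so those not defined over $\mathbb F$ have no $\mathbb F$-points. A component defined over $\mathbb F$, of degree $D$ over $Y$, is a smooth projective curve of some genus $g$ with $h\ge1$ points removed. If $h'$ of the removed points are rational, then $|1-h'|\le h-1$, because $h=1$ forces $h'=1$. By Hasse–Weil and Proposition 8, the number of $\mathbb F$-points of this component differs from $q^n$ by at most
$$2gq^{n/2}+h-1\le\kappa Dq^{n/2}.$$
Summing over the components gives the estimate. ∎

For $s_0\in\mathbb F$, the solutions in $\mathbb F$ of $f(x)=s_0x^{q^t}$ form an $\mathbb F_{q_0}$-space. Let $j(s_0)$ be its dimension, so that the weight of $s_0$ is $e_0\,j(s_0)$.

The fields $\mathbb F$ and $\mathbb F_Q$ are linearly disjoint over $\mathbb F_{q_0}$. So elements of $\mathbb F$ are independent over $\mathbb F_Q$ exactly when they are independent over $\mathbb F_{q_0}$. Hence $j(s_0)\le m$, and
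$$\sum_{s_0\in Y(\mathbb F)}\binom{j(s_0)}k_{q_0}=\frac{M_k}{|\mathrm{GL}_k(q_0)|}. \tag{5}$$

### Proof of Theorem 3

By Gaussian binomial inversion of (5), the number of $s_0\in Y(\mathbb F)$ with $j(s_0)=j$ is
$$\sum_{k=j}^m(-1)^{k-j}\gamma_{jk}M_k,\qquad\text{where}\quad\gamma_{jk}=\frac{q_0^{\binom{k-j}2}\binom kj_{q_0}}{|\mathrm{GL}_k(q_0)|}.$$
Put $\rho_l=\prod_{i=1}^l(q_0^i-1)$, so that $\rho_l\ge q_0^{\binom l2}$. Then
$$\gamma_{jk}=\frac{q_0^{\binom{k-j}2-\binom k2}}{\rho_j\,\rho_{k-j}}\le q^{-\binom k2}.$$
At most one element of $\mathbb F$ lies outside $Y$. So Proposition 9 gives
$$|N_{je_0}-\delta_jq^n|\le1+\kappa q^{n/2}\sum_{k=1}^dq^{dk-\binom k2}.$$
The exponents in the sum increase strictly up to $d(d+1)/2$, so the sum is at most $2q^{d(d+1)/2}$. As $\kappa\le2$, the theorem follows. ∎

### Proof of Theorem 1

If $e_0>1$, every nonzero weight is at least $2$. The map $R:\mathbb F^*\to\mathbb F$ has fibres of size at most $q^d-1$, so
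$$r\ge\frac{q^n-1}{q^d-1}>0. \tag{6}$$

Now let $e_0=1$, so that $q_0=q$. If $m=1$, the pair is classical, and it is scattered because $j(s_0)\le m$.

If $m\ge2$, the definition of $\nu_k$ shows that $\nu_2\ge1$, except when the pair is two-sided, $m=2$ and $\Lambda\cap\mathbb F=0$. For a two-sided pair with $m=2$ we have $f=f_0X+f_{2t}X^{q^{2t}}$, and the nonzero elements of $\Lambda$ are the solutions of
$$\lambda^{Q-1}=f_{2t}/f_0^Q.$$
There is a solution in $\mathbb F$ exactly when $\mathrm N_{q^n/q}(f_{2t}/f_0)=1$. Hence, for $e_0=1$ and $m\ge2$,
$$\nu_2=0\iff(f,t)\text{ is classical}. \tag{7}$$
In that case $Y=\mathbb A^1$ and $M_2=0$, so $f$ is scattered by (5).

**(b)** It remains to treat a non-classical pair with $e_0=1$. We have $\kappa\le q^{1-\mu}$ for $q\ge3$, and $\kappa\le q^{2-\mu}$ for $q=2$. The hypothesis on $n$ therefore gives $\kappa q^{2d}\le q^{n/2}$. By (7) and Proposition 9, $M_2>0$. So $r>0$ by (5).

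**(c)** For every $j\ge0$,
$$\mathbf 1_{j\ge2}\ \ge\ \binom j2_q-(q^2+q)\binom j3_q.$$
Indeed, equality holds for $j\le3$, and the right side is negative for $j\ge4$. Put $M_3=\nu_3=0$ if $m=2$. Summing over $Y(\mathbb F)$ and using (5), we get
$$r\ge\frac{M_2-\theta M_3}{|\mathrm{GL}_2(q)|},\qquad\text{where}\quad\theta=\frac{q+1}{q(q^3-1)}.$$

By (7) and the definition of $\nu_k$, either $\nu_2\ge1$ and $\nu_3\le q-1$, or $\nu_2=q$ and $\nu_3\le q^3$. Since $\theta(q-1)\le3/14$ and $\theta q^3\le12/7$, both cases give $\nu_2-\theta\nu_3\ge2/7$.

By Proposition 9, the inequality $q^d\ge4$, and the hypothesis $n\ge6d+6$,
$$M_2-\theta M_3\ \ge\ \tfrac27q^n-2\bigl(\tfrac14+\tfrac3{14}\bigr)q^{3d+n/2}\ \ge\ \bigl(\tfrac27-\tfrac18\bigr)q^n\ >\ \tfrac17q^n.$$
As $|\mathrm{GL}_2(q)|<q^4$, we obtain $r>q^{n-4}/7$.

**(a)** Suppose $f$ is $r$-fat over $\mathbb F_{q^{nl}}$ for infinitely many $l$. For large such $l$, (6) and (c) show that $(f,t)$ is classical over $\mathbb F_{q^{nl}}$. Hence $r=0$. Since
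$$\mathrm N_{q^{nl}/q}(x)=\mathrm N_{q^n/q}(x)^l\qquad(x\in\mathbb F_{q^n}),$$
the pair is also classical over $\mathbb F_{q^n}$.

Conversely, a pair that is classical over $\mathbb F_{q^n}$ remains classical over $\mathbb F_{q^{nl}}$ for all $l\equiv1\pmod{e(q-1)}$. It is therefore exceptional scattered. ∎

**Sharpness of (c).** Take any one-sided pair with $m\ge2$, and let $n\to\infty$ with $\gcd(e,n)=1$. By (5) and Proposition 9,
$$r\le1+\frac{M_2}{|\mathrm{GL}_2(q)|}\le\bigl(\tfrac83+o(1)\bigr)q^{n-4}.$$
So the order $q^{n-4}$ cannot be improved.

## References

[A] S. S. Abhyankar, *Nice equations for nice groups*, Israel J. Math. 88 (1994), 1–23.

[BGZ] D. Bartoli, M. Giulietti, G. Zini, *Towards the classification of exceptional scattered polynomials*, arXiv:2206.13795.

[BM] D. Bartoli, M. Montanucci, *Towards the full classification of exceptional scattered polynomials*, arXiv:1905.11390.

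[BMZZ] D. Bartoli, G. Micheli, G. Zini, F. Zullo, *$r$-fat linearized polynomials over finite fields*, arXiv:2012.15357.

[BZ] D. Bartoli, Y. Zhou, *Exceptional scattered polynomials*, J. Algebra 509 (2018), 507–534.

[CK] P. J. Cameron, W. M. Kantor, *2-transitive and antiflag transitive collineation groups of finite projective spaces*, J. Algebra 60 (1979), 384–422. We quote the revised version, arXiv:1806.02203.

[E] N. D. Elkies, *Linearized algebra and finite groups of Lie type. I: Linear and symplectic groups*, Contemp. Math. 245 (1999), 77–107.

[FM] A. Ferraguti, G. Micheli, *Exceptional scatteredness in prime degree*, J. Algebra 565 (2021), 691–701.

[GM] R. Gow, G. McGuire, *On Galois groups of linearized polynomials related to the general linear group of prime degree*, arXiv:2207.14113.

[GZ] M. Giulietti, G. Zini, *Exceptional scattered polynomials in odd degree*, talk at WCC 2024.

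[K] W. M. Kantor, *Linear groups containing a Singer cycle*, J. Algebra 62 (1980), 232–234.

[LP] G. Lunardon, O. Polverino, *Blocking sets and derivable partial spreads*, J. Algebraic Combin. 14 (2001), 49–56.

[Mü] P. Müller, *A note on Galois groups of linearized polynomials*, arXiv:2311.14953.

[P] B. Poonen, *Fractional power series and pairings on Drinfeld modules*, J. Amer. Math. Soc. 9 (1996), 783–812.

[Se] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.

[Sh] J. Sheekey, *A new family of linear maximum rank distance codes*, Adv. Math. Commun. 10 (2016), 475–488.
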